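# Sharp waiting time criteria for the sixth-order thin-film equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when the contact line of a droplet governed by $u_t=(u^nu_{xxxxx})_x$, $2<n<5/2$, starts to advance. A waiting time occurs if and only if the initial mass within distance $r$ of the contact point is $O(r^{1+6/n})$. The same mass quantity determines the waiting time up to a constant factor. As a consequence, the support spreads in each direction at the self-similar rate $t^{1/(n+6)}$. The only entropy at our disposal is infinite for compactly supported films, so we localize it to the wetted region by an optimization over weights. A regularity estimate integrated in time takes the place of the Bernis inequalities.

## 1. Introduction

### 1.1. The sixth-order thin-film equation

The equation
$$u_t=(u^nu_{xxxxx})_x \tag{1.1}$$
governs the thickness $u\ge0$ of a viscous film beneath an elastic plate. It arose, with $n=3$, in King's model of silicon oxidation [13]. Smaller exponents correspond to slip. At the edge of the support we impose $u=u_x=u_{xx}=0$. We ask how long this edge stays at rest before it advances.

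For the porous medium equation, the answer is given by the initial mass near the edge [1]. For the fourth-order equation $u_t=-(u^nu_{xxx})_x$, sufficient conditions for a waiting time go back to Dal Passo, Giacomelli and Grün [5]. Fischer [8, 9] proved upper bounds on waiting times, using entropies with singular weights and a differential inequality in the manner of Chipot and Sideris [4]. De Nitti and Fischer [6] obtained a necessary and sufficient mass criterion for $2<n<3$. Recent results on related equations include [7, 17, 20].

Much less is known at order six. Bernis and Friedman [3] constructed nonnegative weak solutions, and Flitton and King [10] studied the moving boundary problem by asymptotic methods. Properties of the support, including finite speed of propagation, are discussed in [14, 15, 16]. There is also an explicit waiting time solution, a multiple of $(T-t)^{-1/n}x_+^{6/n}$ [12, 19]. To our knowledge, no upper bound on waiting times has been proved for general solutions of (1.1).

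Two tools of the fourth-order theory are missing. First, we know of no monotone entropy $\int u^{1+\alpha}$ with $-1<\alpha<0$. The Bernis–Friedman entropy $\int u^{2-n}$ is available, but for $n>2$ it is infinite as soon as the film has a dry region. Second, the dissipation $\int u^nu_{xxxxx}^2$ does not control derivatives as it does in Bernis' inequalities [2]. For example, the periodic extension of $x^2(1-x)^2$ from $[0,1]$ is of class $C^2$ and has zero dissipation.

### 1.2. Informal summary of the results

Let $2<n<5/2$, and let $x_0$ be the left endpoint of the initial support. We show that the edge advances immediately if and only if
$$\limsup_{r\to0}\ r^{-1-6/n}\int_{x_0}^{x_0+r}u_0\,dx=\infty .$$

- Data which behave like $(x-x_0)_+^\gamma$ wait if and only if $\gamma\ge6/n$.
- No pointwise lower bound on the data is needed. They may consist of infinitely many droplets accumulating at $x_0$.
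- The upper and lower bounds on the waiting time differ by a factor depending only on $n$.
- Every point is reached in finite time, at the rate predicted by scaling.

Both ends of the range of $n$ are natural. For $n<2$, the stationary solution $x_+^3$ is steeper than $x_+^{6/n}$, so steepness alone cannot force motion. For $n\geq 5/2$, the travelling wave profile $x_+^{5/n}$ no longer has zero curvature at its edge.

**Notation.** Throughout, $2<n<5/2$ and
$$\theta=n-2,\qquad \sigma=\frac9{n+2},\qquad\delta=\sigma-2,\qquad\beta=\frac6n .$$
Thus $0<\theta<\frac12$ and $2<\sigma<\frac94<\beta<3$. We write $B_r=(-r,r)$, and $3I$ is the interval concentric with $I$ and three times as long. For a function $v$ we set
$$[v]_I=\sup_{x\neq y\in I}\frac{|v''(x)-v''(y)|}{|x-y|^\delta},\qquad U(v)=\{v>0\}\cup\{v''>0\}.$$
If $v\ge0$ is of class $C^2$, then $v=v'=v''=0$ outside $U(v)$. A number is *dyadic* if it lies in $2^{\mathbb Z}$. The constants $c,C>0$, including those in exponents, may change from line to line. They depend only on $n$ unless stated otherwise.

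## 2. Main results

Let $u_0\in H^2(\mathbb R)$ be nonnegative, compactly supported and not identically zero. Let $u$ be a solution with initial data $u_0$ in the sense of Definition 2.7 below.

**Definition 2.1.** For $x_0\le\min\operatorname{supp}u_0$, the *waiting time* at $x_0$ is
$$T^*=\sup\{T\geq 0: u=0\text{ on }(-\infty,x_0]\times[0,T]\}.$$
We also set
$$\kappa=\sup_{r>0}\ r^{-1-6/n}\int_{x_0}^{x_0+r}u_0\,dx\in(0,\infty].$$

**Theorem 2.2.** *If $\kappa<\infty$, then $T^*\ge c\,\kappa^{-n}$.*

Our main result is the converse.

**Theorem 2.3.** *We have $T^*\le C\kappa^{-n}$. In particular, $T^*=0$ if $\kappa=\infty$.*

**Corollary 2.4.** *The support of $u(\cdot,t)$ is nondecreasing in $t$. If $\operatorname{supp}u_0\subset[0,d]$ and $M=\int u_0$, then*
$$c(M^nt)^{1/(n+6)}-d\ \le\ -\min\operatorname{supp}u(\cdot,t)\ \le\ C(M^nt)^{1/(n+6)}.$$

The corresponding statements at the right edge follow by reflection. We do not treat the edges of interior holes.

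To state the existence result and the notion of solution, we write
$$j=\mathbf 1_{\{u>0\}}u^nu_{xxxxx},\qquad D=\mathbf 1_{\{u>0\}}u^nu_{xxxxx}^2 .$$

**Theorem 2.5.** *For every such $u_0$ there is a solution in the sense of Definition 2.7 with $u\in L^\infty(0,\infty;H^2(\mathbb R))$, $D\in L^1$, and $u_t=j_x$ in distributions. For almost every $t$ it belongs to $C^{2,\delta}_{loc}(\mathbb R)$, so that $u=u_x=u_{xx}=0$ on $\partial\operatorname{supp}u(\cdot,t)$.*

Solutions are obtained as limits of films with finite entropy. The production of that entropy is the quadratic form
$$Q_\varphi(v)=\int (n-1)\varphi\,(v''')^2+\big(\tfrac92-2n\big)\varphi''(v'')^2+\tfrac{n-6}2\varphi^{(4)}(v')^2+\tfrac12\varphi^{(6)}v^2\,dx .$$
For smooth $v$, integration by parts gives
$$Q_\varphi(v)=\int v^{(5)}\big((n-1)\varphi v'-\varphi'v\big)dx.\tag{2.1}$$

**Definition 2.6.** A continuous, nonnegative, spatially periodic function $u$ is an *admissible solution* if, on bounded time intervals, it belongs to $L^\infty(H^2_{loc})\cap L^2(H^3_{loc})$ and the following hold.

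a) For a.e. $t$, $u(t)\in H^5_{loc}(\{u(t)>0\})$. Moreover, $D$ is locally integrable and $u_t=j_x$.

b) Let $I$ be an interval and $w>0$. Let $\xi\in C_c^\infty(I;[0,1])$ satisfy $|\xi^{(i)}|\le w^{-i}$ for $i\le3$, and put $\Lambda(t)=\sup_{\operatorname{dist}(x,I)\le w}(|u_{xx}|+w^{-2}u)$. Then for a.e. $t_1<t_2$,
$$\int\xi^6u_{xx}^2\,dx\Big|_{t_1}^{t_2}+\int_{t_1}^{t_2}\!\!\int\xi^6D\le C_0w^{-2}\int_{t_1}^{t_2}\Lambda^4\int_Iu^\theta .\tag{2.2}$$
Here $C_0=C_0(n)$ is the constant obtained in Appendix B.

c) There are Radon measures $\mu_t\ge u(t)^{-\theta}dx$, with equality on $\{u(t)>0\}$ for every $t$ and on $U(u(t))$ for a.e. $t$. For all $t_1<t_2$ and $0\le\varphi\in C_c^\infty(\mathbb R)$ they satisfy
$$\int\varphi\,d\mu_{t_2}+\theta\int_{t_1}^{t_2}Q_\varphi(u)\,dt\le\int\varphi\,d\mu_{t_1}.\tag{2.3}$$

**Definition 2.7.** A *solution with initial data $u_0$* is a locally uniform limit on $\mathbb R\times[0,\infty)$ of admissible solutions $u_k$ with periods $L_k\to\infty$ and $\int_{-L_k/2}^{L_k/2}|u_k(\cdot,0)-u_0|\to0$.

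## 3. Strategies for the proofs of the main results

### 3.1. Lower bounds on free boundary propagation

Suppose that the film stays to the right of the origin for a long time. We use (2.3) with weights that behave like $x^\gamma$. As in [8], positivity of the weighted entropy production is a Hardy-type inequality. Here the production is quadratic, and we prove its positivity for all $|\gamma|<1$ by Fourier transform in $\log x$. The argument then has three steps.

1. Mass cannot stay near the origin (Lemma 5.1). Since the wetted region is unknown, we maximize a convex reward minus the weighted entropy over the endpoints of the weight. The maximum is bounded, and it increases at the rate of the entropy production. The optimal endpoints lie where the film is nearly dry, which makes the boundary errors small.
2. Mass that leaves wets the points it passes, so the entropy there becomes finite (Lemma 5.2). This corresponds to the estimate linking mass transport and entropy in [6].
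3. A film that wets many consecutive dyadic scales cannot stay pinned (Lemma 5.3).

All three estimates have polynomial constants. This lets us first cut off the influence of distant scales and then reach a contradiction.

### 3.2. Upper bounds on free boundary propagation

We use the downward propagation of a local mass bound from [6]. It requires a local smoothing estimate in terms of mass alone. We obtain this by a blow-up argument of the kind used for Schauder estimates in [18]. Blow-up limits are stationary, and the entropy inequality forces them to be quadratic polynomials. In particular, it excludes the periodic example of Section 1.1.

## 4. Local estimates in terms of the mass

Admissible solutions are invariant under
$$u\mapsto h^{-1}u(x_0\pm rx,\ t_0+r^6h^{-n}t).\tag{4.1}$$
Comparison with a Taylor polynomial gives, for $v\ge0$ and $|I|=s$,
$$\sum_{i\le2}s^i\sup_I|v^{(i)}|\le C\Big(s^\sigma[v]_I+s^{-1}\int_Iv\Big).\tag{4.2}$$
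Fix an even smooth function $\zeta$, nonincreasing in $|x|$, equal to $1$ on $B_1$ and supported in $[-2,2]$.

**Lemma 4.1.** *For every $\eta>0$ there is $N$ with the following property. Let $u$ be admissible for $t\in[-N,0]$, with $u(0)\in C^{2,\delta}\cap H^5_{loc}(\{u(0)>0\})$. Suppose that the bounds*
$$[u(t)]_{B_N}^{5/2}\le\eta^{-5/2},\qquad\int_{B_N}D(t)\le\frac1N$$
*hold at $t=0$, and also in the mean over $(-s,0)$ for every $s\le N$. Then $|u_{xx}(1,0)-u_{xx}(0,0)|<1$.*

*Proof.* Otherwise there are counterexamples $u_N$ with $N\to\infty$. Let $P_N$ be the second-order Taylor polynomial of $u_N(0)$ at $x=0$. We pass to subsequences freely.

*Case 1: $P_N$ is unbounded.* The functions $u_N(0)-P_N$ converge in $C^2_{loc}$ to some $v$ with $[v]_{\mathbb R}<\infty$ and $v''$ nonconstant. After normalization, $P_N$ converges to a nonzero nonnegative polynomial of degree at most two, which has at most one real zero. Away from that zero, $u_N(0)\to\infty$ locally uniformly, so the dissipation bound gives $v^{(5)}=0$. Since $[v]_{\mathbb R}<\infty$, the function $v''$ is constant on each side of the zero. As $v''$ is continuous, it is constant, a contradiction.

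*Case 2: $P_N$ is bounded.* Now $u_N(0)\to v\geq0$ in $C^2_{loc}$, again with $[v]_{\mathbb R}<\infty$ and $v''$ nonconstant. For $\phi\in C_c^\infty(B_R)$ and $-s\le t\le0$,
$$\Big|\int\phi\,(u_N(t)-u_N(0))\Big|\le C_\phi\Big(\frac sN\Big)^{1/2}\Big(\int_t^0\sup_{B_R}u_N^n\Big)^{1/2},\qquad \sup_{B_R}u_N\le C_R\Big(\int\zeta u_N+[u_N]_{B_N}\Big).$$
Recall that $n<5/2$. Taking $\phi=\zeta$, a continuity argument shows that $\int\zeta u_N$ stays bounded on $[-s,0]$. Hence the left-hand side tends to zero for every $\phi$. Interpolating with the bound on $[u_N]$, we get $u_N\to v$ in $L^2(-s,0;C^2(B_R))$ for all $s$ and $R$.

Let $0\le\varphi\in C_c^\infty(U(v))$. Choose times $t_N\in(-s-1,-s)$, outside the exceptional sets in Definition 2.6c, such that $u_N(t_N)\to v$ in $C^2_{loc}$. By Lemma A.1(i), the weighted entropy at time $t_N$ tends to $\int\varphi v^{-\theta}<\infty$. Now apply (2.3) on $[t_N,0]$, use lower semicontinuity, and let $s\to\infty$. This gives
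$$v\in H^3_{loc}(U(v)),\qquad Q_\varphi(v)\le0 .$$

If $U(v)=\mathbb R$, the choice $\varphi=\zeta(\cdot/R)$ gives $\int_{B_R}(v''')^2\le CR^{2\sigma-5}\to0$, a contradiction. Otherwise, after a translation and a reflection, $U(v)$ has a component $(0,b)$ with $b\le\infty$. At each finite endpoint, $v=v'=v''=0$. Lemma A.2 therefore applies with $\Gamma=[v]_{\mathbb R}$. Letting $\ell\to0$ and $R\to\infty$ there, we find $v=0$ on $(0,b)$, which is impossible. ∎

**Proposition 4.2.** *Let $u$ be admissible, with $\int_{B_2}u(t)\le M_0$ for $-2\le t\le0$. Then*
$$\sup_{-1<t\le0}\int_{B_1}u_{xx}^2+\int_{-1}^0\Big([u]_{B_1}^4+\int_{B_1}D\Big)dt\le C(n,M_0).$$

*Proof.* Constants in this proof may depend on $M_0$. For $1\le r\le2$ and $t\in(-r,0)$, put $A_r(t)=[u(t)]_{B_r}$ and $D_r(t)=\int_{B_r}D$. Extend both by zero to other times. Let
$$\mathcal E_r=\operatorname*{ess\,sup}_{(-r,0)}\int_{B_r}u_{xx}^2+\|D_r\|_{L^1}<\infty .$$
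Let $\mathcal M$ be the backward maximal operator in time, and put $\mathcal Ng=(\mathcal M|g|^{5/2})^{2/5}$. The operator $\mathcal N$ is sublinear and bounded on $L^{8/3}$ and on $L^4$. Since $\delta<1/4$, we have $[u]\le C\|u\|_{H^2}^{1/4}\|u\|_{H^3}^{3/4}$, so $A_2\in L^{8/3}$.

We claim that for $r<r'$ and a.e. $t\in(-r,0)$,
$$A_r\le\eta\,\mathcal NA_{r'}+C_\eta(\mathcal MD_{r'})^{1/(n+2)}+C_\eta(r'-r)^{-4}.\tag{4.3}$$
Let $\lambda$ be the Hölder quotient of $u_{xx}(t)$ at two points of $B_r$ at distance $d$, and let $N$ be as in Lemma 4.1. If $d>(r'-r)/N$, then $\lambda$ is bounded by the right-hand side of (4.3) because of (4.2). The same bound is immediate if $\lambda^{-n}>(r'-r)/N$.

In the remaining case, rescale by (4.1) with length $d$ and height $\lambda d^\sigma$. The time unit is $d^{6-n\sigma}\lambda^{-n}\le\lambda^{-n}$, so the cylinder of Lemma 4.1 fits into $B_{r'}\times(-r',0)$. The seminorm is divided by $\lambda$. The dissipation is divided by $\lambda^{n+2}$, because $\sigma(n+2)=9$. The conclusion of Lemma 4.1 fails for the rescaled solution, so one of its hypotheses fails. This proves (4.3).

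Iterate (4.3) along the radii $r'-2^{-i}(r'-r)$. With
$$F=\mathbf 1_{(-2,0)}\big((\mathcal MD_{r'})^{1/(n+2)}+(r'-r)^{-4}\big),$$
we obtain for every $l$
$$A_r\le C_\eta\sum_{i<l}(16\eta)^i\mathcal N^iF+\eta^l\mathcal N^lA_{r'}.$$
Fix $\eta$ small. Then the last term tends to zero in $L^{8/3}$, and the series converges in $L^4$. Since $n+2>4$, the weak type $(1,1)$ of $\mathcal M$ gives
$$\|A_r\|_{L^4}\le C\mathcal E_{r'}^{1/(n+2)}+C(r'-r)^{-4}.\tag{4.4}$$

Next apply (2.2) with $w=c(r'-r)$, choosing $t_1\in(-r',-r)$ by averaging. Together with (4.2), this gives
$$\mathcal E_r\le C(r'-r)^{-C}\big(1+\|A_{r'}\|_{L^4}^4\big).$$
We use this at an intermediate radius and insert (4.4). As $4/(n+2)<1$, Young's inequality yields $\mathcal E_r\le\frac12\mathcal E_{r'}+C(r'-r)^{-C}$. Iteration along geometrically converging radii gives $\mathcal E_{3/2}\le C$, and (4.4) completes the proof. ∎

We now introduce the normalized mass
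$$m(r,t)=r^{-1-\beta}\int\zeta(x/r)\,u(x,t)\,dx .$$
The scaling (4.1) with height $\lambda r^\beta$ has time unit $\lambda^{-n}$, and it turns $m(r,\cdot)/\lambda$ into $m(1,\cdot)$.

**Lemma 4.3.** *Let $u$ be admissible. Suppose that $m(4r,t)\le4\lambda$ on $J=[t_0,t_0+\tau]$, where $\tau\lambda^n\le1$. Then, for $t\in J$,*
$$|m(r,t)-m(r,t_0)|\le C\lambda(\tau\lambda^n)^{1/(2n+12)},\qquad r^{2(\sigma-\beta)}\int_J[u]_{B_{2r}}^2dt\le C\lambda^{-\theta}.$$

*Proof.* Normalize $r=\lambda=1$ and $t_0=0$. For $t\le\tau$ define $s$ by $t=2s^{n+6}$. Apply Proposition 4.2, rescaled with length $s$ and height $1/s$, on $C/s$ overlapping intervals that cover $B_2$. On each of them, over the time interval $(t/2,t)$,
$$u\le Cs^{-1},\qquad\int u_{xx}^2+\iint D\le Cs^{-5},\qquad\int[u]^4dt\le Cs^{n+2-4\sigma}.$$
Summing over the intervals, and using the mass bound and (4.2), we obtain on $B_2\times(t/2,t)$
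$$\iint D\le Cs^{-6},\qquad\iint u^n\le Cs^7,\qquad\int[u]_{B_2}^4dt\le Cs^{n+1-4\sigma}.$$
By the Cauchy–Schwarz inequality, $\iint|j|\le Cs^{1/2}$ and $\int[u]^2_{B_2}dt\le Cs^{n+7/2-2\sigma}\le Cs$. Summing over $t=2^{-i}\tau$ proves both claims. ∎

The same covering gives the following. If $\int_{B_{10}}u\le M_0$ on $[t_0,t]$ and $0<\tau\le\min\{1,t-t_0\}$, then, with $C=C(n,M_0)$,
$$\|u(t)\|_{H^2(B_5)}^2\le C\tau^{-2},\qquad\int_{t_0+\tau}^t\int_{B_5}D\le C\tau^{-2}(1+t-t_0).\tag{4.5}$$

## 5. Proof of the necessary condition for the waiting time phenomenon

In this section, $u$ is any locally uniform limit of admissible solutions $u_k$, with entropy measures $\mu^k_t$. We assume that
$$u=0\quad\text{on }(-\infty,0]\times[0,T_0],$$
and all time intervals lie in $[0,T_0]$. The function $m$ refers to $u$. We put
$$\mathcal A(r,J)=\limsup_{k\to\infty}\ r^{2(\sigma-\beta)}\int_J[u_k]^2_{B_{2r}}dt .$$
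If $m(4r,\cdot)\le2\lambda$ on $J$ and $|J|\lambda^n\le1$, then Lemma 4.3 applies to $u_k$ for large $k$. Hence its first estimate holds for $u$, and $\mathcal A(r,J)\le C\lambda^{-\theta}$. The exponents $\gamma_1,\gamma_2,\nu_1,\nu_2$ and the weights used below are defined in Appendix A.2.

### 5.1. Mass cannot stay near a pinned edge

**Lemma 5.1.** *For every dyadic $\rho\le1/8$ there is a dyadic $R\in[4,\rho^{-C}]$ such that, for all $r>0$ and all intervals $J$,*
$$\int_Jm(r,t)^2dt\le C\rho\big(\mathcal A(2r,J)+\mathcal A(2Rr,J)\big)+\rho^{-C}|J|^{\theta/n}.$$

*Proof.* By scaling, we may take $r=1$ and $J=[0,1]$. Choose dyadic numbers $R\in[4,\rho^{-C}]$ and $\ell\in[\rho^C,\rho/4]$ with
$$R^{-\nu_2}\le\rho^2,\qquad\ell^{\nu_1}R^{2(\beta-\sigma)}\le\rho^3,$$
and put $K=\ell^{-3-\theta\sigma}$.

*Step 1. The optimized entropy.* Fix a cell $I=[y,y+\rho]\subset[0,2]$ with $y\in\rho\mathbb Z$. Consider the finitely many pairs $a,b\in\ell\mathbb Z$ with
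$$-\tfrac12\le a\le y-\rho,\qquad y+2\rho\le b\le3R.$$
Let $\varphi_{a,b}$ be the weight (A.2). It has the form $F(x-a)F(b-x)G(x)$, where $0\le G\le2$ on $[-\frac12,\infty)$ and $0\le F\le1$. The function $F$ vanishes on $(-\infty,\ell]$ and is concave on $[2\ell,\infty)$. Define
$$S(t)=\max\Big\{0,\ \max_{a,b}\Big(K(y-\rho-a)^2(b-y-2\rho)^2-\int\varphi_{a,b}\,d\mu_t^k\Big)\Big\}.$$
Then $0\le S\le CKR^2$.

By (2.3), the function $S(t)+C_kt$ is nondecreasing for some constant $C_k$. Hence $S'$ exists almost everywhere and $\int_0^1S'\le CKR^2$. For a.e. $t$ with $S(t)=0$ we have $S'(t)=0$. For a.e. $t$ with $S(t)>0$, testing the maximum at later times with a pair $(a,b)$ that is optimal at time $t$ gives
$$S'(t)\ge\theta\,Q_{\varphi_{a,b}}(u_k(t)).\tag{5.1}$$

*Step 2. The optimal endpoints are nearly dry.* Suppose that $S(t)>0$, and let $(a,b)$ be optimal. The reward is positive, so $a<y-\rho$ and $b>y+2\rho$. For large $k$ we also have $a>-\frac12$, because $u_k\to0$ uniformly on $[-\frac12,0]\times J$. Thus $(a\pm\ell,b)$ are both competitors.

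The second difference of the reward in $a$, with step $\ell$, is at least $2K\ell^4$. By optimality, so is that of the entropy. The second difference of $\varphi_{a,b}$ is nonpositive outside $[a,a+3\ell]$ and is at most $4$ everywhere. Therefore
$$\mu^k_t([a,a+3\ell])\ge\tfrac12K\ell^4=\tfrac12\ell^{1-\theta\sigma}.$$
If $b<3R$, the same bound holds on $[b-3\ell,b]$. If $b=3R$, then $x-a\le3(b-x)$ on the support of the weight. In either case, (A.1) verifies the hypothesis of Lemma A.2 with $\Gamma=C([u_k]_{B_{4R}}+1)$. With (5.1), we get
$$c\int_Iu_k^2\le S'+C\big(\rho^{-1}\ell^{\nu_1}+R^{-\nu_2-2(\beta-\sigma)}\big)\big([u_k]^2_{B_{4R}}+1\big).$$

*Step 3. Conclusion.* If $S(t)=0$, the competitor $(y-2\rho,y+3\rho)$ shows that
$$\mu_t^k([y-2\rho,y+3\rho])\ge\tfrac12K\rho^4\ge\tfrac12\rho^{1-\theta\sigma}.$$
Lemma A.1(ii) then gives $u_k\le C\rho^\sigma([u_k]_{B_4}+1)$ on $I$.

We combine the two cases, integrate in time, sum over the $2/\rho$ cells, and let $k\to\infty$. By the choice of $R$ and $\ell$,
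$$\int_0^1\!\!\int_0^2u^2\le C\rho^{-1}KR^2+C\rho\big(\mathcal A(2R,J)+\mathcal A(2,J)+1\big).$$
Since $m(1,t)\le\int_0^2u$, this proves the lemma. ∎

### 5.2. Motion of mass entails wetting

We will use the hypothesis
$$m(r,t)\le2\quad\text{for all dyadic }r\ge1\text{ and all }t\le T_0.\tag{5.2}$$
By Lemma 4.3, it implies
$$\mathcal A(r,J)\le C|J|\quad\text{for dyadic }r\ge1\text{ and }|J|\ge1.\tag{5.3}$$

**Lemma 5.2.** *There are constants $C_1,C_2$ with the following property. Assume (5.2), let $h>0$ be sufficiently small, and suppose that $t_1:=h^{-C_1}\le T_0$. If $m(r,s)\ge h$ for some dyadic $r\ge1$ and some $s\le1/h$, then*
$$\limsup_{k\to\infty}\mu^k_{t_1}([2r,4r])\le h^{-C_2}r^{2\beta-5}.$$

*Proof.* Since $1-\theta\beta=2\beta-5$, scaling reduces the claim to $r=1$. By Lemma 4.3, $m(1,s_1)\ge h/2$ at a time $s_1=s+h^C$. Apply Lemma 5.1 at scale $8$, with $\rho$ comparable to $h^3$, on an interval of length $h^{-C}$ starting at $s_1$. By (5.3), there is a time $s_2\in[s_1,s_1+h^{-C}]$ with $\int_{B_8}u(s_2)\le h/8$. We choose $C_1$ so that $t_1\ge s_2$.

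By (4.5), for large $k$ both $\sup_{[s_1,t_1]}\|u_k\|_{H^2(B_5)}$ and the dissipation of $u_k$ on $B_5\times[s_1,s_2]$ are at most $h^{-C}$.

Let $I=[z,z+w]\subset[2,4]$. Test the equation with the even function that equals $1$ on $[-z,z]$ and decreases linearly to zero on $I$. For large $k$,
$$\frac h4\le\frac1w\int_{s_1}^{s_2}\!\!\int_{I\cup(-I)}|j_k|\le w^{-1/2}h^{-C}\sup_{(I\cup(-I))\times[s_1,s_2]}u_k^{n/2}.$$
Since $u=0$ on $-I$, the function $u$ reaches the height $h^Cw^{1/n}$ somewhere in $I$ at some time $t_I\in[s_1,s_2]$. Its Lipschitz constant in $x$ is at most $h^{-C}$, and $1/n<1$. We may therefore take $w$ comparable to a large power of $h$ and obtain $u(t_I)\ge h^C$ on $3I$.

Use (2.3) with a cutoff function between $I$ and $3I$. For large $k$,
$$\mu^k_{t_1}(I)\le\mu^k_{t_I}(3I)+Cw^{-6}\int_{t_I}^{t_1}\|u_k\|_{H^2(B_5)}^2dt\le h^{-C}.$$
Summing over $C/w$ intervals that cover $[2,4]$ proves the lemma. ∎

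### 5.3. A film that wets many scales cannot stay pinned

**Lemma 5.3.** *Let $J=[t_1,t_1+\tau]$, and let $r_1,r_2$ be dyadic with $r_2/r_1\ge C$. Suppose that*
$$\limsup_{k\to\infty}\mu^k_{t_1}([r,2r])\le B\,r^{2\beta-5}\quad\text{for all dyadic }r\in[r_1,r_2].$$
*Then*
$$\tau^{\theta/n}\le CB+C(r_1/r_2)^c\,\mathcal A(2r_2,J).$$

*Proof.* Rescale space by a dyadic factor, keeping the time unit. We can arrange that $\ell:=r_1\le1/4$ and $R:=r_2\geq4$ satisfy
$$\ell^{\nu_1}\le R^{-\nu_2-2(\beta-\sigma)},\qquad R\ge c(r_2/r_1)^c.$$
Let $\varphi$ be the weight (A.2) with $a=0$, $b=\infty$ and $\rho=1$, and put $H_k(t)=\int\varphi\,d\mu_t^k$. We have $\varphi\le C\min\{x^{\gamma_1},x^{\gamma_2}\}$ and $\gamma_2<5-2\beta<\gamma_1$. Summing over dyadic intervals gives $H_k(t_1)\le CB$ for large $k$.

Since $u_k\to0$ uniformly on $[-\ell,0]\times J$, estimate (A.1) allows us to apply Lemma A.2 with $\Gamma=C[u_k]_{B_{4R}}+o(1)$. By (2.3), for $t\in J$,
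$$H_k(t)+c\int_{t_1}^t\!\!\int_1^2u_k^2\le E_k:=CB+CR^{-\nu_2}\mathcal A(2R,J)+o(1).$$
Jensen's inequality gives $\int_1^2u_k^2\ge cH_k^{-2/\theta}\ge cE_k^{-2/\theta}$. Hence $\tau\le CE_k^{1+2/\theta}=CE_k^{n/\theta}$, and we let $k\to\infty$. ∎

### 5.4. Conclusion of the proof

**Proposition 5.4.** *There is $T_0=T_0(n)$ for which (5.2) and $m(1,0)=1$ cannot both hold.*

*Proof.* Suppose that both hold. Let $T$ be a large number, to be fixed in terms of $n$. We take $T_0$ to be a sufficiently large power of $T$.

*Step 1. Some scale is almost empty.* We claim that there is a dyadic $r_T\in[1,T^{C_3}]$ with
$$m(r_T,t)\le1/T\quad\text{for all }t\le T.\tag{5.4}$$
If not, Lemma 5.2 applies with $h=1/T$ at each of these scales. Lemma 5.3 then applies with $r_1=2$, $r_2\geq T^{C_3}/2$ and $B=T^{C_2}$. Take $\tau=T^{C_4}$ with $C_4\theta/n>C_2$. Using (5.3), we obtain
$$T^{C_4\theta/n}\le CT^{C_2}+CT^{C_4-cC_3}.$$
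This is false if $C_3$ and $T$ are large, which proves (5.4).

Since $m(r,0)\ge r^{-1-\beta}\ge r^{-4}$ for $r\ge1$, we also have $r_T\ge T^{1/4}$.

*Step 2. Below that scale, the mass is small on average.* Put
$$K(t)=\max\Big\{T^{-1/n},\ \max_{1\le r\le r_T,\ r\text{ dyadic}}m(r,t)\Big\}.$$
Choose a dyadic $\rho$ comparable to $(\log T)^{-2}$, and let $R\le(\log T)^C$ be given by Lemma 5.1. By (5.4), for $r_T/(8R)<r\le r_T$ and $t\le T$,
$$m(r,t)\le(8R)^{1+\beta}/T\le T^{-1/n}.\tag{5.5}$$
Lemma 4.3 controls the change of $m(r,\cdot)$ at all dyadic scales $1\le r\le r_T/4$. By a continuity argument,
$$K(t_0)/2\le K(t)\le2K(t_0)\quad\text{for }t_0\le t\le\min\{T,\ t_0+cK(t_0)^{-n}\}.$$
Partition $[0,T]$ into consecutive intervals of this kind. Each contributes at most $CK(t_0)^{-\theta}$ to $\mathcal A(r,\cdot)$. For a full interval, this is at most $C\int K^2$ over that interval. For the last interval, it is at most $CT^{\theta/n}\le C\int_0^TK^2$. Thus
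$$\mathcal A(r,[0,T])\le C\int_0^TK^2dt\quad\text{for dyadic }1\le r\le r_T/4.\tag{5.6}$$

There are at most $C\log T$ dyadic scales in $[1,r_T]$. We bound $K^2$ by $T^{-2/n}$ plus the sum of $m(r,\cdot)^2$ over the scales not covered by (5.5). Lemma 5.1 and (5.6) give
$$\int_0^TK^2\le T^{\theta/n}+C\log T\,\Big(\rho\int_0^TK^2+\rho^{-C}T^{\theta/n}\Big).$$
For large $T$, the term with $\rho\int K^2$ can be absorbed. Hence
$$\mathcal A(r,[0,T])\le(\log T)^CT^{\theta/n}\quad\text{for dyadic }1\le r\le r_T/4.\tag{5.7}$$

*Step 3. The initial mass wets too many scales.* Let $h=T^{-\varepsilon}$, where $\varepsilon\in(0,1)$ is fixed with $\varepsilon C_1<1$ and $\varepsilon C_2<\theta/n$. For $1\le r\le h^{-1/4}$ we have $m(r,0)\ge h$. So Lemma 5.2 applies at these scales, with $t_1=h^{-C_1}\le T/2$.

Now use Lemma 5.3 with $r_1=2$, with $r_2$ comparable to $T^{\varepsilon/4}$, and with $B=T^{\varepsilon C_2}$ and $\tau=T/2$. Together with (5.7), it gives
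$$T^{\theta/n}\le CT^{\varepsilon C_2}+CT^{-c\varepsilon}(\log T)^CT^{\theta/n}.$$
This is false for large $T$. ∎

*Proof of Theorem 2.3.* Translate so that $x_0=0$. Fix a dyadic $r_0$, and put
$$K_0(t)=\sup\{m(r,t):r\ge r_0\text{ dyadic}\}.$$
By Fatou's lemma, $\int u(t)\le\int u_0$. Hence $K_0$ is bounded and continuous, and the supremum is attained.

Suppose that $K_0(t)>0$ and $t+T_0K_0(t)^{-n}\le T^*$. Rescale at time $t$, at a maximizing scale, with $\lambda=K_0(t)$. Proposition 5.4 shows that $K_0$ doubles within the time $T_0K_0(t)^{-n}$. As $K_0$ is bounded, it cannot double indefinitely. Therefore
$$T^*\le T_0K_0(0)^{-n}\sum_{i\ge0}2^{-in}.$$
Finally, $\lim_{r_0\to0}K_0(0)\ge c\kappa$. ∎

## 6. Proof of the sufficient condition for the waiting time phenomenon

*Proof of Theorem 2.2.* Let $x_0=0$, and let $m_k$ be the normalized mass of $u_k$. Fix a dyadic $r_0$. For large $k$,
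$$m_k(r,0)\le\lambda:=C\kappa\quad\text{for all dyadic }r\ge r_0 .$$
For $r\le L_k/8$ this follows from the convergence of the data. For larger $r$ it follows from periodicity, which gives $m_k(r,0)\le CL_k^{-1-\beta}(1+\int u_0)$.

By conservation of mass, $m_k(r,t)\le2\lambda$ for all $t$ when $r$ is large enough. If $m_k(4r,\cdot)\le2\lambda$ on $[0,c\lambda^{-n}]$ and $r\ge r_0$, then Lemma 4.3 gives the same bound for $m_k(r,\cdot)$ on the same time interval. By downward induction, the bound holds for all dyadic $r\ge r_0$.

Letting $k\to\infty$ and then $r_0\to0$, we find $u(0,t)=0$ for $t\le c\kappa^{-n}$. The value of $\kappa$ at a point to the left of $x_0$ is no larger than at $x_0$. The argument therefore applies at all such points. ∎

*Proof of Corollary 2.4.* Suppose that $u(x,t_1)>0$, and let $t>t_1$. By continuity, we may assume $t_1>0$. The measures $\mu^k_{t_1}$ are bounded near $x$. By (2.3) and (4.5), so are the measures $\mu^k_t$. Fatou's lemma shows that $u(t)^{-\theta}$ is integrable near $x$, so $x\in\operatorname{supp}u(t)$.

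For $x_0=-y<0$ we have $M(y+d)^{-1-\beta}\le\kappa\le My^{-1-\beta}$. Since $n(1+\beta)=n+6$, the bounds follow from Theorems 2.2 and 2.3. ∎

## Appendix A. Auxiliary inequalities

### A.1. Large entropy implies flatness

**Lemma A.1.** *(i) Let $v_k\ge0$ converge to $v$ in $C^2$ near a compact set $E\subset U(v)$. Then $E\subset U(v_k)$ for large $k$, and $v_k^{-\theta}\to v^{-\theta}$ in $L^1(E)$.*

*(ii) Let $I$ be a compact interval of length $\ell$, and let $0\le v\in C^{2,\delta}(3I)$. Let $\mu$ be a measure equal to $v^{-\theta}dx$ on $U(v)$. Then*
$$\sum_{i\le2}\ell^i\sup_{3I}|v^{(i)}|\le C\ell^\sigma[v]_{3I}+C\big(\mu(I)/\ell\big)^{-1/\theta}.$$

*Proof.* (i) On a small closed interval around a zero of $v$, we have $v_k''\ge c>0$ for large $k$. Hence $v_k\ge\frac c2(x-x_k)^2$ there, where $x_k$ is a minimum point on that interval. Since $2\theta<1$, the functions $v_k^{-\theta}$ are equi-integrable.

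(ii) Normalize both $\ell$ and the left-hand side to $1$. If the estimate fails, there is a sequence with $[v_k]_{3I}\to0$ and $\mu_k(I)\to\infty$. A subsequence converges in $C^2$ to a nonzero polynomial $P$ of degree at most two that is nonnegative on $3I$. Then $I\subset U(P)$, which contradicts (i). ∎

Combining (ii) with Taylor's formula, we obtain the following. If $\mu(I)\ge c\,\eta^{-\theta}\ell^{1-\theta\sigma}$, $z\in I$ and $|x-z|\ge c\ell$, then
$$|v^{(i)}(x)|\le C([v]+\eta)\,|x-z|^{\sigma-i},\qquad i\le2.\tag{A.1}$$
Here the seminorm is taken over an interval containing $3I$ and $x$.

### A.2. A Hardy inequality for the entropy production

Fix exponents with
$$5-2\sigma<\gamma_1<1,\qquad-1<\gamma_2<\min\{0,5-2\beta\},$$
and put $\nu_1=\gamma_1+2\sigma-5>0$ and $\nu_2=5-2\beta-\gamma_2>0$.

Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For small constants $\varepsilon_0,c_0>0$, fixed in the proof below, define
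$$g(s)=\gamma_1\big(1-\chi(2+\varepsilon_0\log(s/c_0))\big),\qquad f(s)=\exp\Big(-\int_s^\infty g(y)\frac{dy}y\Big).$$
Then $f=1$ on $[c_0,\infty)$ and $f(s)\le Cs^{\gamma_1}$. The function $f$ is concave, because $s^2f''/f=g^2-g+sg'\le0$.

Let $-\frac12\le a\le2$, $a+\rho\le b\le\infty$, $0<4\ell\le\rho\le1$ and $R\ge4$. On $(a,b)$, put $d(x)=\min\{x-a,b-x\}$ and
$$\omega=f\Big(\frac{x-a}\rho\Big)f\Big(\frac{b-x}\rho\Big)(1+x)^{\gamma_2},\qquad\psi=\chi\Big(\frac{x-a}\ell\Big)\chi\Big(\frac{b-x}\ell\Big)\Big(1-\chi\Big(\frac xR\Big)\Big),\qquad\varphi=\omega\psi^2.\tag{A.2}$$

**Lemma A.2.** *Let $v\in H^3_{loc}(a,b)$ satisfy $|v^{(i)}|\le\Gamma d^{\sigma-i}$ on $\operatorname{supp}\psi$ for $i\le2$. Then*
$$Q_\varphi(v)\ge c\int\varphi\,d^{-6}v^2\,dx-C\Gamma^2\big(\rho^{-1}\ell^{\nu_1}+R^{-\nu_2-2(\beta-\sigma)}\big).$$

*Proof. Step 1. Pure powers.* We show that
$$Q_{x^\gamma}(w)\ge c\int x^\gamma(w''')^2\quad\text{for }w\in C_c^\infty(0,\infty),\tag{A.3}$$
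uniformly for $\gamma$ in compact subsets of $(-1,1)$.

Put $s_0=(5-\gamma)/2\in(2,3)$ and $w=x^{s_0}W(\log x)$. By (2.1) and Plancherel's theorem, $Q_{x^\gamma}(w)$ is a quadratic form in $W$ with symbol
$$\operatorname{Re}\Big[s(s-1)(s-2)(3-s)(4-s)\big((n-1)\bar s-\gamma\big)\Big],\qquad s=s_0+i\tau .$$
For $\tau\ge0$, let $\alpha(y)=\arctan(\tau/y)$, which is nonincreasing in $y>0$. The expression in brackets is nonzero and has argument
$$\Theta=\alpha(s_0)+\alpha(s_0-1)+\alpha(s_0-2)-\alpha(3-s_0)-\alpha(4-s_0)-\alpha\Big(s_0-\frac\gamma{n-1}\Big).$$
Since $s_0\ge4-s_0$ and $s_0-1\ge3-s_0$, we have $\Theta\le\alpha(s_0-2)<\pi/2$. Since $s_0-2\le4-s_0$ and $\gamma/(n-1)<1$, we have $\Theta\ge-\alpha(3-s_0)>-\pi/2$.

The symbol is therefore positive. It is even in $\tau$, with leading term $(n-1)\tau^6$, so it is at least $c(1+\tau^6)$. This proves (A.3).

*Step 2. Lower-order terms.* For $w\in H^3$ compactly supported in $(a,b)$, put
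$$N(w)=\sum_{i\le3}\int\omega\,d^{2i-6}(w^{(i)})^2.$$
We have $|\omega^{(i)}|\le C\omega d^{-i}$ for $i\le6$. For small $c_0$, the quantity $d|\omega'|/\omega$ is bounded by a constant smaller than $1$. The usual integration by parts proof of Hardy's inequality, starting from each finite endpoint, then gives
$$N(w)\le C\int\omega\,(w''')^2 .$$
These constants do not depend on $\varepsilon_0$ or $c_0$, provided both are small.

*Step 3. Localization.* Let $L$ be large, and assume $e^Lc_0\le\frac14$. Choose a partition $\sum_l\chi_l^2=1$ on $(a,b)$, with bounded overlap and with $|\chi_l^{(i)}|\le CL^{-1}d^{-i}$ for $1\le i\le3$, as follows.

- The function $\chi_0$ is supported in $\{d\ge c_0\rho\}$ and equals $1$ on $\{d\ge e^Lc_0\rho\}$.
- Every other $\chi_l$ is supported near one endpoint, in an interval on which $d$ varies by a factor at most $e^{2L}$.

On $\operatorname{supp}\chi_0$, the weight $\omega$ is the pure power $(1+x)^{\gamma_2}$. If $\varepsilon_0$ and $c_0$ are small in terms of $L$, then on every other support there is a pure power $\omega_l=c_ld^{\gamma}$, with $\gamma\in[0,\gamma_1]$, such that
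$$|(\omega-\omega_l)^{(i)}|\le L^{-1}\omega d^{-i},\qquad i\le6.$$
Leibniz' rule and (A.3) give
$$Q_\omega(w)\ge\sum_lQ_\omega(\chi_lw)-\frac CLN(w)\ge c\int\omega\,(w''')^2-\frac CLN(w).$$
By Step 2, fixing $L$ large yields $Q_\omega(w)\ge cN(w)$.

*Step 4. The cutoffs.* Put $p=\ell^{-1}\mathbf 1_{\{\ell\le d\le2\ell\}}+R^{-1}\mathbf 1_{[R,2R]}$. Then $pd\le C$, and $|\psi^{(i)}|\le Cpd^{1-i}$ for $1\le i\le6$. Every term in $Q_\varphi(v)-Q_\omega(\psi v)$ contains a derivative of $\psi$. Young's inequality therefore gives, for every $\varepsilon>0$,
$$Q_\varphi(v)\ge Q_\omega(\psi v)-\varepsilon N(\psi v)-C_\varepsilon\int_{\operatorname{supp}\psi}\omega\,p\,d^{-5}\Big(\sum_{i\le2}d^i|v^{(i)}|\Big)^2 .$$
Since $2\sigma-5>-1$, the last integral is at most
$$C\Gamma^2\int\omega\,p\,d^{2\sigma-5}\le C\Gamma^2\big(\rho^{-\gamma_1}\ell^{\nu_1}+R^{\gamma_2+2\sigma-5}\big).$$
As $\gamma_2+2\sigma-5=-\nu_2-2(\beta-\sigma)$, Step 3 completes the proof. ∎

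## Appendix B. Construction of solutions

We first construct an admissible solution from smooth, positive, periodic data. We regularize by a singular potential, as is done for fourth-order equations in [11]. Consider
$$u_t=(u^nP_x)_x,\qquad P=u_{xxxx}+q,\qquad q=-2\varepsilon u^{-3}.\tag{B.1}$$
In Steps 1 and 3, constants may depend on the data, the period and the time horizon, but not on $\varepsilon$.

*Step 1. Global bounds.* Mass is conserved, and over one period
$$\frac d{dt}\int\big(\tfrac12u_{xx}^2+\varepsilon u^{-2}\big)=-\int u^nP_x^2 .$$
Thus $u$ is bounded in $H^2$ and Hölder continuous in time. For fixed $\varepsilon$, it is also bounded away from zero. Parabolic Schauder theory gives a global smooth positive solution, as in [3].

By (2.1),
$$\frac d{dt}\int\varphi u^{-\theta}=-\theta Q_\varphi(u)-\theta\varepsilon\int\big(6(n-1)\varphi u^{-4}u_x^2-3\varphi''u^{-2}\big).\tag{B.2}$$
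Put $z=1/u$. Taking $\varphi=1$ on one period bounds $\sup_t\int z^\theta$, $\iint u_{xxx}^2$ and $\varepsilon\iint z_x^2$. The first of these bounds implies $\|z\|_\infty^2\le\eta\int z_x^2+C_\eta$ for every $\eta>0$. Hence, as $\varepsilon\to0$,
$$\varepsilon\int\|z\|_\infty^2dt\to0,\qquad\iint u^nq^2\le C\Big(\sup_t\varepsilon\int z^2\Big)\,\varepsilon\int\|z\|_\infty^2dt\to0 .\tag{B.3}$$

*Step 2. The local energy inequality.* By scaling, take $w=1$ in Definition 2.6b. Since $u\geq0$, we have $u\le\Lambda$ and $u_x^2\le C\Lambda u$ on $I$. Put
$$\mathcal D=\int\xi^6u^nP_x^2,\qquad X=\int\xi^4u^n(P^2+u_{xxxx}^2),\qquad Y=\Lambda\int\xi^2u^{n-1}u_{xxx}^2,\qquad Z=\Lambda^2\int_Iu^\theta u_{xx}^2 .$$
With $\phi=\xi^6$,
$$\frac d{dt}\int\phi\big(\tfrac12u_{xx}^2+\varepsilon u^{-2}\big)+\mathcal D=-\int u^nP_x\big(\phi'(P+2u_{xxxx})+3\phi''u_{xxx}+\phi'''u_{xx}\big)\le\tfrac14\mathcal D+C(X+Y+Z).$$
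We use $P^2+u_{xxxx}^2=2Pu_{xxxx}+q^2$ and integrate by parts once in each of $X$ and $Y$:
$$X=-2\int u_{xxx}(\xi^4u^nP)_x+\int\xi^4u^nq^2\le C(\mathcal D+X)^{1/2}Y^{1/2}+\int_Iu^nq^2,$$
$$Y=-\Lambda\int u_{xx}(\xi^2u^{n-1}u_{xxx})_x\le C(X+Y)^{1/2}Z^{1/2}.$$
Thus $X+Y\le\eta\mathcal D+C_\eta(Z+\int_Iu^nq^2)$ for every $\eta>0$. It follows that
$$\frac d{dt}\int\xi^6(u_{xx}^2+2\varepsilon u^{-2})+\mathcal D\le C_0\Big(Z+\int_Iu^nq^2\Big),\qquad C_0=C_0(n).\tag{B.4}$$

*Step 3. The limit $\varepsilon\to0$.* Along a subsequence, the solutions converge uniformly. By the Aubin–Lions lemma, they also converge in $L^2(C^2)$, and in $C^2$ for a.e. $t$. The functions $u^{n/2}P_x$ converge weakly in $L^2$, and on $\{u>0\}$ their limit is $u^{n/2}u_{xxxxx}$. This gives Definition 2.6a.

The quantity $Z$ converges in $L^1$ in time, and its limit is at most $\Lambda^4\int_Iu^\theta$. Hence (B.3) and (B.4) give (2.2).

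By (B.2), the functions $t\mapsto\int\varphi u^{-\theta}$ have uniformly bounded variation. Helly's theorem yields limit measures $\mu_t$ for every $t$, and (B.2) and (B.3) give (2.3). The remaining properties of $\mu_t$ follow from Fatou's lemma, uniform convergence and Lemma A.1(i).

The limit is therefore admissible. It also inherits the global bounds on energy and dissipation.

*Proof of Theorem 2.5.* Mollify $u_0$ at scale $1/k$, extend it periodically with period $k$, and add $k^{-2}$. Let $u_k$ be the admissible solution constructed from these data. Its mass, energy and total dissipation per period are bounded independently of $k$. Hence a subsequence converges locally uniformly to some $u\in L^\infty(H^2)$.

The functions $\mathbf 1_{\{u_k>0\}}u_k^{n/2}\partial_x^5u_k$ converge weakly in $L^2_{loc}$, and on $\{u>0\}$ their limit is $u^{n/2}u_{xxxxx}$. This gives $D\in L^1$ and $u_t=j_x$. Finally, Proposition 4.2 and Fatou's lemma give $u(t)\in C^{2,\delta}_{loc}$ for a.e. $t$. ∎
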